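\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HFL}{HFL}
\numberwithin{equation}{section}

\title{Signed chainmail links and L-space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

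\begin{abstract}
A chainmail link is obtained from a plane graph with integer edge weights by placing an unknot at each vertex and clasps along the edges. We prove that a chainmail link is an L-space link if and only if any two disjoint non-split sublinks have linking number at most one. This answers a question of Agol, who treated the case of negative weights. We also compute the $H$-function of every L-space chainmail link, and we express the Alexander polynomial of an arbitrary chainmail link in terms of the cuts of its graph.
\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} if its Heegaard Floer homology $\widehat{\HF}(Y)$ has dimension $|H_1(Y;\Z)|$, the least value possible \cite{OSprop}. Our coefficients are always $\F=\Z/2\Z$. A link in $S^3$ is an \emph{L-space link} if integral surgery on it gives an L-space whenever all the coefficients are large enough. Gorsky and N\'emethi \cite{GNalg} showed that algebraic links have this property, and Liu \cite{Liu} found many hyperbolic examples, including families of chain links. The two-bridge L-space links were classified by Dawra \cite{Dawra}; see also Santoro and Zhou \cite{SZ}.

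In this paper we carry out such a classification for chainmail links. Let $G$ be a simple plane graph with vertex set $V$ and an integer weight on each edge. The \emph{chainmail link} $L(G)$ has an unknotted component $L_x$, oriented counterclockwise, for each $x\in V$. Along an edge $xy$ of weight $k$, the components $L_x$ and $L_y$ are clasped so as to have linking number $k$. A precise definition is given in Section~\ref{sec:surgery}. These links were introduced by Polyak, who deduced from \cite{MP} that every closed oriented $3$-manifold is an integral surgery on one of them; see \cite[Section 2]{Agol}. Agol proved the following.

\begin{Theorem}[{\cite[Theorem 3.2]{Agol}}]\label{thm:agol}
If no edge of $G$ has positive weight, then $L(G)$ is an L-space link.
\end{Theorem}

\noindent He asked which chainmail links are L-space links \cite[Question (7)]{Agol}. Our main result is the answer.

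\begin{Theorem}\label{thm:main}
A chainmail link is an L-space link if and only if $\lk(L',L'')\le 1$ for every pair of disjoint non-split sublinks $L'$ and $L''$.
\end{Theorem}

\noindent Here the components carry the orientations chosen above, and a knot counts as non-split. The graph and the signs and sizes of the weights are arbitrary.

\begin{remark}
Agol's question has a second version, for \emph{generalized} L-space links, where some of the surgery coefficients are very negative. We do not treat that version.
\end{remark}

The Floer homology of large surgeries on a link $L$ is computed by complexes $A^-(L,v)$, indexed by the points $v$ of an affine lattice $\HH(L)$. The homology of $A^-(L,v)$ is the sum of a copy of $\F[U]$, generated in degree $-2H_L(v)$, and a finite-dimensional torsion module $T_L(v)$. The L-space links are those for which all the $T_L(v)$ vanish, and for them the function $H_L$ determines the Floer homology of large surgeries. For chainmail links it has a closed form.

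\begin{definition}\label{def:f}
For disjoint $A,B\subset V$, let $w(A,B)$ be the total weight of the edges between $A$ and $B$. For $v\in\HH(L(G))$ and $S\subset V$, put $v(S)=\sum_{x\in S}v_x$ and
\begin{equation}\label{eq:f}
f_{G,v}(S)=\tfrac12\,w(S,V\setminus S)-v(S)\in\Z,\qquad \Phi_G(v)=\max_{S\subset V}f_{G,v}(S).
\end{equation}
Let $\Delta_k(G,v)$ be the simplicial complex whose vertices are the sets $S$ with $f_{G,v}(S)\ge k$ and whose simplices are the chains of such sets under inclusion.
\end{definition}

\begin{Theorem}\label{thm:H}
If $L(G)$ is an L-space link, then $H_{L(G)}=\Phi_G$.
\end{Theorem}

\noindent By Lemma~\ref{lem:lower}, no link with the same linking numbers has a smaller $H$-function at any point. When $L(G)$ is not an L-space link, we can still compute the Euler characteristic.

\begin{Theorem}\label{thm:euler}
For every chainmail link $L=L(G)$ and every $v\in\HH(L)$,
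$$
H_L(v)-\chi(T_L(v))=\sum_{k\ge1}\chi\big(\Delta_k(G,v)\big).
$$
\end{Theorem}

\noindent Together with \eqref{eq:inclexcl} and \eqref{eq:conway}, this gives the multivariable Alexander polynomial of $L(G)$.

Theorem~\ref{thm:agol} is proved with the surgery exact triangle that relates a graph to the deletion and the contraction of an edge. At a positive edge the orders of the first homology groups add up in the wrong way, and that argument stops. We show that the same triangle still forces $T_L(v)$ to lie in odd degrees, so that its vanishing can be read from the Euler characteristic. For the converse, we describe the minimal graphs that violate the condition of Theorem~\ref{thm:main}, and for each of them we find a point $v$ with $\chi(T_L(v))\ne0$.

We prove Theorems~\ref{thm:main}, \ref{thm:H} and \ref{thm:euler} in Section~\ref{sec:main}, and give examples in Section~\ref{sec:examples}.

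\section{Dehn surgery and chainmail links}\label{sec:surgery}

We first fix the construction, following \cite[Section 2]{Agol}. Let $G$ be a finite simple graph in $S^2\subset S^3$, with a weight $w(b)\in\Z$ on each edge $b$. Choose disjoint disks $D_x\subset S^2$, where $D_x$ is a regular neighborhood of the vertex $x$ and of almost half of each edge at $x$. Orient each $\partial D_x$ counterclockwise. At the middle of an edge $b=xy$, the curves $\partial D_x$ and $\partial D_y$ pass each other in opposite directions. The \emph{crossing circle} $c_b$ is a small unknot around these two strands, meeting $S^2$ once in $D_x$ and once in $D_y$.

The link $L(G)=\bigcup_x L_x$ is the image of $\bigcup_x\partial D_x$ after $1/w(b)$-surgery on every $c_b$. Thus $\lk(L_x,L_y)=w(xy)$, where $w(xy)=0$ if $xy$ is not an edge. The sublink $L_A$ indexed by $A\subset V$ is the chainmail link of the induced subgraph $G[A]$.

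An edge of weight zero can be erased without changing the link. It is convenient to allow such edges, but \emph{we ignore them whenever we speak of connected sets, components, trees or cycles}. Connected sets are nonempty. With this convention, $L_A$ is non-split exactly when $A$ is connected. Indeed, a disconnected plane graph is separated by a circle in $S^2$, and linking numbers vanish across a splitting sphere.

\begin{definition}
A \emph{bad pair} in $G$ is a pair $(A,B)$ of disjoint connected sets of vertices with $w(A,B)\ge2$. The graph $G$ is \emph{admissible} if it has no bad pair.
\end{definition}

So Theorem~\ref{thm:main} says that $L(G)$ is an L-space link if and only if $G$ is admissible.

For $\nu\colon V\to\Z$, let $Y(G,\nu)$ be the result of $\nu(x)$-surgery on each $\partial D_x$ and $1/w(b)$-surgery on each $c_b$. This is the integral surgery on $L(G)$ with coefficients $\nu(x)-\sum_y w(xy)$. Given an edge $b=xy$, let $G-b$ be the graph in which the weight of $b$ is changed to zero. Let $G/b$ be the graph obtained by contracting $b$ and replacing each pair of parallel edges by one edge, whose weight is the sum of the two. Define $\bar\nu$ to be $\nu(x)+\nu(y)$ at the new vertex and $\nu$ elsewhere.

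\begin{lemma}[{\cite[Sections 2.1 and 3]{Agol}}]\label{lem:contract}
Surgery on the knot $c_b\subset Y(G-b,\nu)$, with coefficient $0$ in the above diagram, gives $Y(G/b,\bar\nu)$.
\end{lemma}

\noindent To see this, one slides $\partial D_x$ over $\partial D_y$ and cancels $\partial D_y$ against $c_b$. The crossing circles of two parallel edges are parallel curves, so their twists can be combined.

\begin{proposition}\label{prop:parity}
Let $b$ be an edge of weight $1$ in $G$, and suppose that $L(G-b)$ and $L(G/b)$ are L-space links. If all the $\nu(x)$ are sufficiently large, then $\HF^+(Y(G,\nu))$ is supported in a single $\Z/2\Z$-grading.
\end{proposition}

\begin{proof}
Write $Y_\infty=Y(G-b,\nu)$, $Y_0=Y(G/b,\bar\nu)$ and $Y_1=Y(G,\nu)$. These are the surgeries on $c_b$ with coefficients $\infty$, $0$ and $1$. For large $\nu$ the first two are L-spaces. By \cite{OSprop,OStri} there is an exact triangle
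$$
\cdots\to\HF^+(Y_\infty)\to\HF^+(Y_0)\xrightarrow{\ \alpha\ }\HF^+(Y_1)\xrightarrow{\ \beta\ }\HF^+(Y_\infty)\to\cdots.
$$
Each map is induced by a $2$-handle cobordism and is homogeneous for the $\Z/2\Z$-grading. The cobordism $W$ that induces $\alpha$ is given by a $(-1)$-framed meridian of $c_b$.

Let $\Lambda$ be the linking matrix of the surgery on $L(G-b)$ that gives $Y_\infty$. If $b=xy$, the linking numbers of $c_b$ with $L(G-b)$ form, up to sign, the vector $\ell=e_x-e_y$, where $e_x$ denotes a standard basis vector. For large $\nu$ the matrix $\Lambda$ is positive definite, and $\rho=\ell^T\Lambda^{-1}\ell$ lies in $(0,1)$. Over $\Q$ we have a congruence
$$
\begin{pmatrix}\Lambda&\ell&0\\ \ell^T&0&1\\0&1&-1\end{pmatrix}\ \sim\ \Lambda\oplus(-\rho)\oplus\Big(\frac1\rho-1\Big),
$$
and the last summand is the intersection form of $W$. Hence $Y_1$ is a rational homology sphere and $b_2^+(W)=1$.

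It follows that $W$ induces the zero map on $\HF^\infty$ in every Spin$^c$ structure \cite[Lemma 8.2]{OStri}. Since $Y_0$ is an L-space, $\HF^\infty(Y_0)$ maps onto $\HF^+(Y_0)$, and so $\alpha=0$. Thus $\beta$ is injective. Its target is supported in a single $\Z/2\Z$-grading because $Y_\infty$ is an L-space.
\end{proof}

\section{The \texorpdfstring{$H$}{H}-function and the Euler characteristic}

In this section $L=\bigcup_{x\in V}L_x$ is any oriented link in $S^3$. We recall the facts that we need from \cite{OSlinks,MO,GNlattice,Liu,BG} and draw some consequences. Put
$$
\HH(L)=\prod_{x\in V}\Big(\Z+\tfrac12\lk(L_x,L-L_x)\Big).
$$
The link defines a filtration of $\CF^-(S^3)$ by subcomplexes $A^-(L,v)$, for $v\in\HH(L)$. We normalize gradings so that $H_*(\CF^-(S^3))=\F[U]$ is generated in degree zero. The map $H_*(A^-(L,v))\to\F[U]$ induced by inclusion has image $U^{H_L(v)}\F[U]$, and its kernel is the torsion submodule $T_L(v)$. For an unlink, $H_L(v)=\sum_x\max(-v_x,0)$.

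\begin{theorem}[\cite{MO,Liu}]\label{thm:large}
Fix $v\in\HH(L)$. For every sufficiently large integral surgery $Y$ on $L$, there is a Spin$^c$ structure $\mathfrak s$ with $\HF^-(Y,\mathfrak s)\cong H_*(A^-(L,v))$ as relatively graded modules, after completing in $U$. The link $L$ is an L-space link if and only if $T_L(v)=0$ for all $v$. Every sublink of an L-space link is an L-space link.
\end{theorem}

\begin{corollary}\label{cor:odd}
Under the hypotheses of Proposition~\ref{prop:parity}, the module $T_{L(G)}(v)$ is supported in odd degrees for every $v$.
\end{corollary}

\begin{proof}
Let $Y=Y(G,\nu)$ with $\nu$ large. The non-torsion homogeneous elements of $\HF^-(Y,\mathfrak s)$ have the parity of $\HF^\infty(Y,\mathfrak s)$. By Proposition~\ref{prop:parity}, all of $\HF^+(Y,\mathfrak s)$ has this parity as well. The torsion submodule of $\HF^-(Y,\mathfrak s)$ is the image of the connecting map from $\HF^+(Y,\mathfrak s)$, which has degree $-1$, so it has the other parity. Now apply Theorem~\ref{thm:large}.
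\end{proof}

\begin{proposition}[\cite{OSlinks,Liu,BG}]\label{prop:H}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:basic} The function $H_L$ is nonnegative and is nonincreasing in each coordinate, and $H_L(-v)=H_L(v)+v(V)$.
\item\label{it:forget} Suppose $|V|\ge2$. There is a constant $N$, depending only on $L$, such that for $v_x\ge N$ there is a graded isomorphism
$$H_*(A^-(L,v))\cong H_*(A^-(L-L_x,\pi_x(v))),$$
where $\pi_x(v)_y=v_y-\frac12\lk(L_x,L_y)$ for $y\ne x$.
\end{enumerate}
\end{proposition}

We also use the crossing change inequalities of Borodzik and Gorsky. In \cite{BG} they are written for a translate of $H_L$, called $J$.

\begin{theorem}[{\cite[Theorem 6.20]{BG}}]\label{thm:crossing}
Suppose that $L'$ is obtained from $L$ by changing a negative crossing between two different components $L_x$ and $L_y$ to a positive one. Then
\begin{align}
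H_L(v)&\le H_{L'}\big(v\pm\tfrac12(e_x-e_y)\big)&&\text{for }v\in\HH(L),\label{eq:down}\\
H_{L'}(v)&\le H_{L}\big(v-\tfrac12(e_x+e_y)\big)&&\text{for }v\in\HH(L').\label{eq:up}
\end{align}
\end{theorem}

In the other direction, linking numbers give a lower bound.

\begin{lemma}\label{lem:lower}
For every $S\subset V$ one has $H_L(v)\ge\frac12\lk(L_S,L_{V\setminus S})-v(S)$. In particular, $H_{L(G)}\ge\Phi_G$.
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. Increase the coordinates of $v$ outside $S$ until they are large. Proposition~\ref{prop:H} gives $H_L(v)\ge H_{L_S}(u)$, where $u_y=v_y-\frac12\lk(L_y,L_{V\setminus S})$ for $y\in S$. Moreover $H_{L_S}(u)=H_{L_S}(-u)-u(S)\ge-u(S)$.
\end{proof}

Next we consider the function
$$
E_L(v)=H_L(v)-\chi(T_L(v)),
$$
as in \cite[Section 3]{GLLM}. By the long exact sequence of a pair, it is the Euler characteristic of the homology of $\CF^-(S^3)/A^-(L,v)$. For an L-space link, $E_L=H_L$.

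The group $\HFL^-(L,v)$ is the homology of the iterated cone of the inclusions among the complexes $A^-(L,v-e_B)$, where $B\subset V$ and $e_B=\sum_{x\in B}e_x$ \cite{GNlattice}. Therefore
\begin{equation}\label{eq:inclexcl}
\chi(\HFL^-(L,v))=\sum_{B\subset V}(-1)^{|B|-1}E_L(v-e_B).
\end{equation}
These Euler characteristics are the coefficients of the Alexander polynomial \cite{OSlinks}. Benheddi and Cimasoni \cite{BC} determined the sign: for $|V|\ge2$,
\begin{equation}\label{eq:conway}
\sum_{v\in\HH(L)}\chi(\HFL^-(L,v))\prod_x t_x^{2v_x}=\Big(\prod_x t_x\Big)\nabla_L,
\end{equation}
where $\nabla_L$ is the Conway potential function.

\begin{proposition}\label{prop:skein}
Let $L_+$ and $L_-$ be obtained from $L_0$ by inserting opposite full twists in a pair of antiparallel strands. Suppose that the strands belong to different components, indexed by $x$ and $y$, and that $L_\pm$ is the link in which their linking number changes by $\pm1$. Put $\ell=e_x-e_y$. Then for all $v\in\HH(L_+)=\HH(L_-)$,
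\begin{equation}\label{eq:skein}
E_{L_+}(v)+E_{L_-}(v)=E_{L_0}(v+\ell/2)+E_{L_0}(v-\ell/2).
\end{equation}
\end{proposition}

\begin{proof}
We use the principle behind the inversion formula of \cite{GNlattice}: the function $E_L$ is determined by \eqref{eq:inclexcl} and by its values where some coordinate is large. Let $\Theta(v)$ be the difference of the two sides of \eqref{eq:skein}. Conway's identity \cite{Hartley}
$$
\nabla_{L_+}+\nabla_{L_-}=(t_xt_y^{-1}+t_x^{-1}t_y)\nabla_{L_0},
$$
together with \eqref{eq:inclexcl} and \eqref{eq:conway}, gives
\begin{equation}\label{eq:theta}
\sum_{B\subset V}(-1)^{|B|}\Theta(v-e_B)=0\quad\text{for all }v.
\end{equation}

We proceed by induction on $|V|$. We claim that there is $N$ such that $\Theta(v)=0$ whenever some coordinate $v_z$ is at least $N$. If $z\ne x,y$, this follows from Proposition~\ref{prop:H}\ref{it:forget} and the inductive hypothesis. If $z=x$, deleting that component turns all three links into one link $L'$. Define $p_{y'}=v_{y'}-\frac12\lk(L_x,L_{y'})$ for $y'\ne x$, with the linking numbers taken in $L_0$. For large $v_x$, both sides of \eqref{eq:skein} equal $E_{L'}(p-e_y/2)+E_{L'}(p+e_y/2)$. The case $z=y$ is symmetric, and the claim follows.

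Equation \eqref{eq:theta}, applied at $v+e_V$, expresses $\Theta(v)$ through the values $\Theta(v+e_B)$ with $B\neq\emptyset$. Iterating, we express it through values at points that have a coordinate at least $N$. So $\Theta=0$.
\end{proof}

\section{Heegaard Floer homology for chainmail links}\label{sec:main}

From now on we write $\HH(G)$, $H_G$, $E_G$ and $T_G$ for the invariants of $L(G)$.

\subsection{Maximum cuts}

A \emph{triple at the edge $b=xy$} consists of three weighted graphs $G_+,G_0,G_-$ that differ only at $b$, where their weights are $k+1$, $k$ and $k-1$ for some $k\in\Z$. Their links are related as in Proposition~\ref{prop:skein}, and consecutive ones differ by a crossing change. We keep the notation $\ell=e_x-e_y$. A set of vertices is \emph{separating} if it contains exactly one of $x$ and $y$.

Fix $v\in\HH(G_+)$ and write $f=f_{G_+,v}$. Let $a_x$ be the maximum of $f$ over the separating sets that contain $x$, and define $a_y$ likewise. Let $a_0$ be the maximum of $f$ over the non-separating sets.

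\begin{definition}
The point $v$ is \emph{critical} for the triple if $a_x=a_y>a_0$.
\end{definition}

\begin{lemma}\label{lem:max}
If $v$ is not critical, then the smaller of the two numbers $\Phi_{G_0}(v\pm\ell/2)$ equals $\Phi_{G_-}(v)$ and the larger equals $\Phi_{G_+}(v)$. If $v$ is critical, then
$$
\Phi_{G_0}(v\pm\ell/2)=\Phi_{G_0}\big(v-\tfrac12(e_x+e_y)\big)=\Phi_{G_+}(v)=\Phi_{G_-}(v)+1.
$$
\end{lemma}

\begin{proof}
From \eqref{eq:f} we get
\begin{align*}
\Phi_{G_+}(v)&=\max(a_x,a_y,a_0),&\Phi_{G_0}(v+\ell/2)&=\max(a_x-1,a_y,a_0),\\
\Phi_{G_-}(v)&=\max(a_x-1,a_y-1,a_0),&\Phi_{G_0}(v-\ell/2)&=\max(a_x,a_y-1,a_0).
\end{align*}
Similarly, $\Phi_{G_0}(v-\frac12(e_x+e_y))$ is the maximum of the function obtained from $f$ by adding $1$ on the sets that contain both $x$ and $y$. The lemma follows, since $a_x$, $a_y$ and $a_0$ are integers.
\end{proof}

For $Q\subset D\subset V$, put $\cut_D(Q)=w(Q,D\setminus Q)$, with the weights of $G_+$.

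\begin{lemma}\label{lem:cut}
Suppose that the triple has a critical point. Then there are a set $D\subset V$ containing $x$ and $y$, and a separating set $P\subset D$, such that
\begin{equation}\label{eq:gap}
\cut_D(P)\ge\cut_D(Q)+2\quad\text{for every non-separating }Q\subset D.
\end{equation}
Moreover, $G_+[D]$ is not admissible. In particular, there are no critical points if $G_+$ is admissible.
\end{lemma}

\begin{proof}
Choose separating sets $S\ni x$ and $S'\ni y$ with $f(S)=f(S')=a_x$. Let $C=S\cap S'$, let $D$ be the symmetric difference $S\triangle S'$, and let $P=S\setminus S'$. For $Q\subset D$ we have
$$
f(C\cup Q)+f\big(C\cup(D\setminus Q)\big)=\cut_D(Q)+\text{constant}.
$$
Indeed, the terms involving $v$ do not depend on $Q$, and neither do the contributions of the edges with no end in $D$. An edge with one end in $D$ is cut by exactly one of the two sets. An edge inside $D$ is cut by both or by neither. The left side equals $2a_x$ for $Q=P$, and it is at most $2a_0\le2a_x-2$ for non-separating $Q$. This proves \eqref{eq:gap}.

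In any graph, an edge cut is a disjoint union of minimal nonempty edge cuts. A minimal cut consists of the edges between $X$ and $Z\setminus X$, where $Z$ is a component of the graph and both $X$ and $Z\setminus X$ are connected. Decompose the cut of $G_+[D]$ defined by $P$ in this way, and call the resulting sets $X_1,\dots,X_m$. Then $P$ is the symmetric difference of the $X_j$ and of some components of $G_+[D]$. Since $P$ is separating, one of these sets, say $X$, is separating.

The set $Q=P\triangle X$ is non-separating, and $\cut_D(Q)=\cut_D(P)-\cut_D(X)$. So $\cut_D(X)\ge2$ by \eqref{eq:gap}. Hence $X$ is not a component. It is one of the $X_j$, and it forms a bad pair with the rest of its component.
\end{proof}

\subsection{The Euler characteristic}

\begin{proposition}\label{prop:negative}
If no edge of $G$ has positive weight, then $E_G=H_G=\Phi_G$.
\end{proposition}

\begin{proof}
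The first equality follows from Theorem~\ref{thm:agol}. We prove the second by induction on $\sum_b|w(b)|$. It holds for an unlink. Otherwise, choose a negative edge and form the triple at this edge with $G_-=G$. The inductive hypothesis applies to $G_0$. The positive weights of $G_+$ add up to at most $1$, so $G_+$ is admissible and there are no critical points. By \eqref{eq:down} and Lemma~\ref{lem:max},
$$
H_G(v)\le\min\big(\Phi_{G_0}(v+\ell/2),\Phi_{G_0}(v-\ell/2)\big)=\Phi_G(v).
$$
Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $R_G(v)$ be the right side of the formula. Counting simplices, we find
$$
R_G(v)=\sum_{\sigma}(-1)^{|\sigma|-1}\max\Big(0,\min_{S\in\sigma}f_{G,v}(S)\Big),
$$
where $\sigma$ runs over the nonempty chains of subsets of $V$.

Consider a triple at $xy$ and a chain $\sigma$. The separating sets in $\sigma$ are nested, so either they all contain $x$ or they all contain $y$. It follows that, on $\sigma$, the two functions $f_{G_0,v\pm\ell/2}$ agree with $f_{G_+,v}$ and $f_{G_-,v}$ in some order. Thus $R$ satisfies the recursion \eqref{eq:skein}, as $E$ does. By induction on the sum of the positive weights, it is enough to prove $E_G=R_G$ when no weight is positive.

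In that case consider the Lov\'asz extension \cite{Lovasz} of $f_{G,v}$,
$$
\hat f(t)=\frac12\sum_{xy}w(xy)\,|t_x-t_y|-\sum_xv_xt_x,\qquad t\in[0,1]^V,
$$
where the first sum is over the edges. This function is concave. It takes the value $f_{G,v}(S)$ at the vertex $e_S$, and it is linear on each simplex of the triangulation of the cube by chains of subsets. The convex set $\{\hat f\ge k\}$ deformation retracts onto $\Delta_k(G,v)$, by shrinking the barycentric coordinates of the vertices at which $\hat f<k$. So $\Delta_k(G,v)$ is contractible for $k\le\Phi_G(v)$ and empty for $k>\Phi_G(v)$. Since $\Phi_G(v)\ge f_{G,v}(\emptyset)=0$, we get $R_G=\Phi_G$. Proposition~\ref{prop:negative} completes the proof.
\end{proof}

\subsection{Admissible graphs}

\begin{theorem}\label{thm:admissible}
If $G$ is admissible, then $L(G)$ is an L-space link and $E_G=H_G=\Phi_G$.
\end{theorem}

\begin{proof}
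Every positive edge of an admissible graph has weight $1$, since otherwise its two ends form a bad pair.

We first show that $E_G=\Phi_G$, by induction on the number of positive edges. The base case is Proposition~\ref{prop:negative}. Given a positive edge, form the triple at this edge with $G_+=G$. A bad pair in $G_0$ or $G_-$ would be a bad pair in $G$. So both graphs are admissible, and both have fewer positive edges than $G$. By Lemma~\ref{lem:cut} there are no critical points. Proposition~\ref{prop:skein} and Lemma~\ref{lem:max} now give
$$
E_G(v)=\Phi_{G_0}(v+\ell/2)+\Phi_{G_0}(v-\ell/2)-\Phi_{G_-}(v)=\Phi_G(v).
$$

Next we show that $L(G)$ is an L-space link, by induction on the number of edges of nonzero weight. If there is no positive edge, this is Theorem~\ref{thm:agol}. Let $b$ be a positive edge. We have seen that $G-b$ is admissible. So is $G/b$, because the preimage in $G$ of a bad pair in $G/b$ would be a bad pair. Both graphs have fewer edges of nonzero weight, so both give L-space links. By Corollary~\ref{cor:odd}, the module $T_G(v)$ is supported in odd degrees. With Lemma~\ref{lem:lower} we obtain
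$$
\Phi_G(v)=E_G(v)=H_G(v)+\dim T_G(v)\ge\Phi_G(v)+\dim T_G(v).
$$
Hence $T_G(v)=0$ for all $v$. So $L(G)$ is an L-space link, and $H_G=E_G$.
\end{proof}

\begin{corollary}\label{cor:critical}
If $v$ is critical for a triple and $G_0$ is admissible, then $H_{G_+}(v)=\Phi_{G_+}(v)$.
\end{corollary}

\begin{proof}
By \eqref{eq:up}, Theorem~\ref{thm:admissible} and Lemma~\ref{lem:max},
$$H_{G_+}(v)\le\Phi_{G_0}\big(v-\tfrac12(e_x+e_y)\big)=\Phi_{G_+}(v).$$
Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

\subsection{Minimal obstructions}

Call $G$ a \emph{minimal obstruction} if it is not admissible but all its proper induced subgraphs are. We will show that $E_G\ne H_G$ for every such graph. We begin with two combinatorial lemmas.

\begin{lemma}\label{lem:components}
Let $P$ and $Q$ be disjoint sets of vertices of an admissible graph, not both empty. Then $w(P,Q)\le c(P)+c(Q)-1$, where $c$ counts the components of the induced subgraph.
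\end{lemma}

\begin{proof}
We show that $\sum_{i<j}w(X_i,X_j)\le m-1$ for any pairwise disjoint connected sets $X_1,\dots,X_m$ with $m\ge1$. The lemma is the case where the $X_i$ are the components of $P$ and of $Q$.

Form an auxiliary graph in which $i$ and $j$ are adjacent when $w(X_i,X_j)\ne0$. Take a spanning tree of one of its components, and let $i$ be a leaf of this tree, or its only vertex. The union of the other sets $X_j$ in that component is connected or empty. So $\sum_{j\ne i}w(X_i,X_j)\le1$. Remove $X_i$ and use induction on $m$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $G$ be a minimal obstruction with at least three vertices. Then all weights are at most $1$, and every bad pair $(A,B)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:two} $A\cup B=V$ and $w(A,B)=2$.
\item\label{it:trees} The graphs $G[A]$ and $G[B]$ are trees. If $A'$ is one of the two parts into which an edge of $G[A]$ divides $A$, then $w(A',B)=1$. The same holds with $A$ and $B$ exchanged.
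\item\label{it:neg} The edges of both trees are negative, unless $G$ is a cycle with at least three positive edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality, every bad pair covers $V$. In particular no weight exceeds $1$. Suppose that $A$ is partitioned into two connected sets $A_1$ and $A_2$. Then $w(A_i,B)\le1$ for $i=1,2$, and the sum of these two numbers is at least $2$. So
\begin{equation}\label{eq:halves}
w(A_1,B)=w(A_2,B)=1.
\end{equation}
The same holds for partitions of $B$. At least one of $A$ and $B$ has such a partition, which proves \ref{it:two}.

Suppose that $G[A]$ contains a cycle. Divide its vertices into three arcs, and enlarge the arcs to a partition of $A$ into three connected sets. Each of these has connected complement in $A$, so \eqref{eq:halves} gives $w(A,B)=3$. This contradiction, together with \eqref{eq:halves}, proves \ref{it:trees}.

Finally, suppose that a positive edge divides the tree $A$ into $A_1$ and $A_2$. By \eqref{eq:halves}, the set $A_2\cup B$ is connected and $w(A_1,A_2\cup B)=2$. Applying \ref{it:trees} to this bad pair, we see that $G[A_2\cup B]$ is a tree. So exactly one edge joins $A_2$ to $B$, and it has weight $1$. The same is true for $A_1$. Thus $G$ consists of three trees, joined in pairs by single edges of weight $1$. Its unique cycle passes through these three edges. This cycle is an induced subgraph, and it is not admissible, since removing two of its positive edges leaves a bad pair of arcs. By minimality the cycle is all of $G$.
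\end{proof}

We treat cycles first. In the next two proofs we use the following vector. For a set $\mathcal N$ of negative edges, each oriented arbitrarily, put
$$
v_{\mathcal N}=\frac12\sum_{pq\in\mathcal N}\big(|w(pq)|-1\big)(e_p-e_q).
$$
Consider the total contribution of an edge of $\mathcal N$ to $\frac12w(S,V\setminus S)-v_{\mathcal N}(S)$. It is zero if $S$ does not cut the edge, and it is at most $-\frac12$ if $S$ does.

\begin{proposition}\label{prop:cycle}
Let $G$ be a cycle with all weights at most $1$ and with $s\ge2$ positive edges. Then $E_G\ne H_G$.
\end{proposition}

\begin{proof}
Form the triple at a positive edge $b=xy$ with $G_+=G$. Then $G_0$ is a path, which is admissible, and $G_-$ is a cycle with $s-1$ positive edges. Let $\delta(v)$ be $1$ if $v$ is critical and $0$ otherwise. By Proposition~\ref{prop:skein}, Theorem~\ref{thm:admissible} and Lemma~\ref{lem:max},
\begin{equation}\label{eq:defect}
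E_G-\Phi_G=\delta-(E_{G_-}-\Phi_{G_-}).
\end{equation}

Suppose that $s$ is odd. We claim that $\delta=0$. If not, the set $D$ of Lemma~\ref{lem:cut} must be $V$, because every proper induced subgraph of $G$ is admissible. The cuts of a cycle are its edge sets of even size, so they have weight at most $s-1$. This value is attained by the set of positive edges other than $b$, which is the cut of a non-separating set. That contradicts \eqref{eq:gap}.

Suppose that $s$ is even. Let $\mathcal N$ be the set of negative edges and let $v=v_{\mathcal N}$. Each vertex meets two edges, so $2v_p\equiv\sum_qw(pq)\pmod2$ for all $p$, and $v\in\HH(G)$. We have $f_{G,v}(S)\le s/2$, with equality exactly when $S$ cuts all the positive edges and no others. There are two such sets. They are complementary and separating, so $v$ is critical.

A cycle with one edge of weight $1$ and all other edges negative is admissible, so $E-\Phi$ vanishes for it. Starting from there, \eqref{eq:defect} and induction on $s$ give the following.
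\begin{itemize}
\item If $s\ge2$ is even, then $E_G-\Phi_G\ge\delta\ge0$, and $\delta$ is not identically zero.
\item If $s\ge3$ is odd, then $E_G-\Phi_G\le0$, and this function is not identically zero.
\end{itemize}
In the first case, at a critical point $v$ we have $E_G(v)>\Phi_G(v)=H_G(v)$ by Corollary~\ref{cor:critical}. In the second case, there is a point $v$ with $E_G(v)<\Phi_G(v)\le H_G(v)$ by Lemma~\ref{lem:lower}.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If $G$ is a minimal obstruction, then $E_G\ne H_G$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is a single edge $xy$ of weight $k\ge2$. At $v=(\frac k2-1,\frac k2-1)$, the function $f_{G,v}$ equals $1$ on $\{x\}$ and on $\{y\}$, and it is at most $0$ on $\emptyset$ and on $V$. So $E_G(v)=2$ by Theorem~\ref{thm:euler}. Let $G'$ be the edge with weight $1$. Applying \eqref{eq:up} $k-1$ times, and then Theorem~\ref{thm:admissible}, we get $H_G(v)\le\Phi_{G'}(-\frac12,-\frac12)=1$.

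Now let $G$ have at least three vertices. By Proposition~\ref{prop:cycle}, we may assume that the exception in Lemma~\ref{lem:structure}\ref{it:neg} does not occur. Fix a bad pair $(A,B)$. Let $\mathcal N$ be the set of edges of the trees $G[A]$ and $G[B]$, and let $v=v_{\mathcal N}$.

We check that $v\in\HH(G)$. If $p\in A$ has degree $d$ in $G[A]$, then $A\setminus\{p\}$ has $d$ components, and Lemma~\ref{lem:structure} gives $w(\{p\},B)=2-d$. So
$$
\sum_qw(pq)=2-\sum_{pq\in\mathcal N}\big(|w(pq)|+1\big)\equiv2v_p\pmod2,
$$
where the middle sum runs over the edges of $\mathcal N$ at $p$. The same holds for $p\in B$.

Clearly $f_{G,v}(A)=f_{G,v}(B)=1$. We claim that $f_{G,v}(S)\le0$ for every other $S$. Let $n$ be the number of edges of $\mathcal N$ that $S$ cuts. Then
\begin{equation}\label{eq:estimate}
2f_{G,v}(S)\le w(A\cap S,B\setminus S)+w(A\setminus S,B\cap S)-n.
\end{equation}
The sets $(A\cap S)\cup(B\setminus S)$ and $(A\setminus S)\cup(B\cap S)$ partition $V$. Since $S\ne A,B$, both are nonempty. So both are proper subsets of $V$ and induce admissible graphs. Cutting two trees along $n$ edges leaves $n+2$ components, that is,
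$$
c(A\cap S)+c(A\setminus S)+c(B\cap S)+c(B\setminus S)=n+2.
$$
By Lemma~\ref{lem:components}, the first two terms on the right of \eqref{eq:estimate} add up to at most $n$. This proves the claim. Hence $\Delta_1(G,v)$ consists of two points and $\Delta_k(G,v)$ is empty for $k>1$. By Theorem~\ref{thm:euler}, $E_G(v)=2$.

Choose a positive edge $b$ between $A$ and $B$, and form the triple at $b$ with $G_+=G$. By the claim, $v$ is critical. The graph $G_0=G-b$ is admissible. Indeed, a bad pair in $G_0$ would be a bad pair in $G$. By Lemma~\ref{lem:structure}, it would have weight $2$ in $G$ and the positive edge $b$ would join its two sides, so its weight in $G_0$ would be only $1$. Corollary~\ref{cor:critical} now gives $H_G(v)=\Phi_G(v)=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:H}]
If $G$ is admissible, then $L(G)$ is an L-space link and $H_G=\Phi_G$ by Theorem~\ref{thm:admissible}. If $G$ is not admissible, then some induced subgraph $G'$ is a minimal obstruction. By Proposition~\ref{prop:obstruction}, $\chi(T_{G'}(v))\ne0$ for some $v$. By Theorem~\ref{thm:large}, the sublink $L(G')$ is not an L-space link, and hence neither is $L(G)$.
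\end{proof}

\section{Examples}\label{sec:examples}

\subsection{One positive clasp}

If one edge of $G$ has weight $1$ and all the others are negative, then $G$ is admissible. So in each of Agol's links, the clasps along any one edge can be replaced by a single clasp of the opposite sign, and the result is again an L-space link.

For closed chains there are no further examples. If $G$ is a cycle, Theorem~\ref{thm:main} says that $L(G)$ is an L-space link if and only if the positive weights add up to at most $1$. If $G$ is a forest, the condition is instead that each weight is at most $1$.

\begin{example}
Let $G$ be the triangle with $w(xy)=1$ and $w(xz)=w(yz)=-1$. Then $\HH(G)=\Z^3$, and by Theorem~\ref{thm:H} the value $H_G(v)$ is the largest of the numbers
\begin{gather*}
0,\qquad -v_x,\qquad -v_y,\qquad -1-v_z,\qquad -1-v_x-v_y,\\
-v_x-v_z,\qquad -v_y-v_z,\qquad -v_x-v_y-v_z.
\end{gather*}
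\end{example}

\subsection{Triangulated polygons}

A $2$-connected admissible graph can have arbitrarily many positive edges. Let $G$ be a triangulation of a polygon by diagonals. Give the edges nonzero weights at most $1$, so that no triangle has two positive edges.

Let $A$ and $B$ be disjoint connected sets, joined by at least one edge. The bounded faces of $G[A\cup B]$ are triangles of $G$, and they span a forest in the dual graph. The edges between $A$ and $B$ are dual to a cycle, which must therefore pass through the outer face. So these edges can be listed in such a way that consecutive ones lie in a common triangle. No two consecutive ones are positive, and hence $w(A,B)\le1$. Thus $L(G)$ is an L-space link.

\subsection{Books}

The condition of Theorem~\ref{thm:main} cannot be checked on closed chains alone, or on sublinks with a bounded number of components. For $k,m\ge1$, let $G_{k,m}$ have vertices $x,y,z_1,\dots,z_m$ and edges of weights
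$$
w(xy)=-k,\qquad w(xz_i)=1,\qquad w(yz_i)=-1.
$$
A connected set that contains neither $x$ nor $y$ is a single vertex $z_i$, and it belongs to no bad pair. If $x\in A$ and $y\in B$, then $w(A,B)\le m-k$, with equality when $B$ contains all the $z_i$. So $L(G_{k,m})$ is an L-space link if and only if $m\le k+1$.

For $m=k+2$ we obtain a link with $k+4$ components that is not an L-space link, although all its proper sublinks are. Each of its induced cycles is a triangle with just one positive edge.

\begin{thebibliography}{GLLM23}

\bibitem[Ago23]{Agol}
I.~Agol, \emph{Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem[BC16]{BC}
M.~Benheddi and D.~Cimasoni, \emph{Link Floer homology categorifies the Conway function}, Proc. Edinb. Math. Soc. \textbf{59} (2016).

\bibitem[BG18]{BG}
M.~Borodzik and E.~Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, Indiana Univ. Math. J. \textbf{67} (2018), 1039--1083.

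\bibitem[Daw15]{Dawra}
N.~Dawra, \emph{On the link Floer homology of L-space links}, Ph.D. thesis, California Institute of Technology, 2015.

\bibitem[GLLM23]{GLLM}
E.~Gorsky, T.~Lidman, B.~Liu and A.~H. Moore, \emph{Triple linking numbers and Heegaard Floer homology}, Int. Math. Res. Not. (2023), arXiv:2006.15484.

\bibitem[GN15]{GNlattice}
E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem[GN16]{GNalg}
E.~Gorsky and A.~N\'emethi, \emph{Links of plane curve singularities are L-space links}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem[Har83]{Hartley}
R.~Hartley, \emph{The Conway potential function for links}, Comment. Math. Helv. \textbf{58} (1983), 365--378.

\bibitem[Liu17]{Liu}
Y.~Liu, \emph{L-space surgeries on links}, Quantum Topol. \textbf{8} (2017), arXiv:1409.0075.

\bibitem[Lov83]{Lovasz}
L.~Lov\'asz, \emph{Submodular functions and convexity}, in Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

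\bibitem[MO10]{MO}
C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[MP94]{MP}
S.~Matveev and M.~Polyak, \emph{A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. \textbf{160} (1994).

\bibitem[OS04]{OSprop}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem[OS06]{OStri}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OS08]{OSlinks}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

\bibitem[SZ26]{SZ}
D.~Santoro and H.~Zhou, \emph{On L-space surgeries on two-bridge links}, arXiv:2606.27145.

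\end{thebibliography}

\end{document}
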